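\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pairs of modules and Chern Numbers]{Euler Classes, Pairs of Modules and Chern Numbers of Collections of 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaffney--Grulha formula for the Chern number of a collection of 1-forms. One computation with an Euler class takes the place of the Multiplicity Polar Theorem.
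\end{abstract}

\maketitle

\section{Introduction}

The Chern numbers of a compact complex manifold count, up to sign, the points at which several sets of 1-forms become linearly dependent at once. On a singular space one such point may stand for many, and one would like to read its weight from the equations of the space and the coefficients of the forms.

In \cite{EG} Ebeling and Gusein-Zade defined this weight, the local Chern obstruction, and described it as an intersection number. For a single form, Gaffney \cite{G1} showed that the intersection number is the multiplicity of a pair of modules. Gaffney and Grulha \cite{GG} treated arbitrary collections. Their Theorem 5.13 says that perturbing the last set of forms splits off the multiplicity of a pair, and their Corollary 5.14 iterates this to obtain a sum of multiplicities. (All references to \cite{GG} are to the arXiv version of January 2012.) Both papers rest on the Multiplicity Polar Theorem \cite{G2}. To apply it, \cite{GG} translates special points into integral closure conditions, proves a moving lemma using resolution of singularities, checks a specialization condition on Rees algebras, and shows that two polar curves are empty. We know of no other proof for collections.

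In this work we avoid the Multiplicity Polar Theorem and these preparations. For the pair $M\subset N$ in question, the number of generators of $M$ equals the dimension of $\Projan\mathcal R(N)$. The sum which defines $e(M,N)$ is then the Euler number of a section of a vector bundle. Perturbing the forms moves the section but changes neither the space nor the bundle, so $e(M,N)$ counts the zeros of the perturbed section. These zeros are the special points which split off.

Perturbing one set of forms at a time is the idea of \cite{GG}, and Sard's theorem is used here as in \cite[Proposition 1]{EG}. The Euler class computation is a topological form of Fulton's formula for a localized top Chern class \cite[\S\S6.1, 14.1]{F}; compare the twisted Segre classes of \cite{KT2}. When $N$ is free, the description of $e(M,N)$ by a count of points is Theorem 1.2 of \cite{G3}, where it is deduced from the Multiplicity Polar Theorem and compared with Fulton's degeneracy class. A related computation with currents, also for free $N$, is in \cite{ALNW}.

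One point about the statement needs care. Our theorem assumes only that the special point is isolated, and its residual term is an intersection number summed over the singular locus. In \cite{GG} this term is taken at the origin alone. That is correct for isolated singularities, and whenever the genericity hypothesis of \cite{GG} is read on the Nash modification, but it is false if the hypothesis is read only on the space itself. We find the exact difference, so every case in which the formulas of \cite{GG} hold is covered.

In section two we compute the multiplicity of a pair as an Euler number. In section three we recall the Chern obstruction. In section four we count the special points which split off. In section five we deduce the theorem and its corollary, and we close with an example in which special points escape along the singular locus.

\section{Multiplicity of pairs of modules}

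We begin with the definition of Kleiman and Thorup \cite[(5.1)]{KT}, which is the one used in \cite{GG}. Let $(C,0)$ be a reduced irreducible germ of positive dimension, and let $M\subset N\subset\cO_C^p$ be modules. Choose a matrix whose columns generate $N$. Then $P=\Projan\mathcal R(N)$ is the closure of the family of projectivised row spaces of this matrix over the points where its rank is maximal. Each element of $N$ gives a section of $L=\cO_P(1)$, the columns giving the homogeneous coordinates. So $n$ generators of $M$ give a section $\sigma$ of $L^{\oplus n}$.

Suppose that all zeros of $\sigma$ lie over $0$. Let $\widehat P\subset P\times\PP^{n-1}$ be the closure of the graph of $[\sigma]$. It is the blowup of $P$ along the zero scheme of $\sigma$, and its exceptional divisor $D$ is compact. If $c_N$ and $c_M$ are the pullbacks of $c_1(L)$ and of the hyperplane class of $\PP^{n-1}$, then
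\[
e(M,N,0)=\sum_{i+j=\dim P-1}\int_D c_M^i\,c_N^j .
\]
On a space with several components, one adds the multiplicities on the reduced components, each weighted by the generic length of the space along it (cf.\ \cite[Proposition 7]{K}).

Next let $E$ be a complex vector bundle of rank $n$ on a reduced analytic space of pure dimension $n$, and let $\sigma$ be a continuous section with compact zero set. Its \emph{Euler number} $\eu(\sigma)$ is the value on the fundamental class of the pullback by $\sigma$ of the Thom class. We use the following standard properties (for the fundamental classes involved see \cite{BH} and \cite[\S19.1]{F}).
\begin{enumerate}
\item[(E1)] $\eu(\sigma)$ is unchanged by a homotopy whose zeros stay in a compact set, and by pullback to a modification.
\item[(E2)] If $\sigma$ is holomorphic and its zeros are \emph{simple}, that is, transverse and at smooth points, then $\eu(\sigma)$ is their number.
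\item[(E3)] If $D$ is a compact effective Cartier divisor with canonical section $s_D$, then the section $(s_D,0)$ of $\cO(D)\oplus E'$ has Euler number $\int_Dc_{n-1}(E')$.
\end{enumerate}
The last property is the product formula for Thom classes.

\begin{proposition}\label{euler}
If the number $n$ of generators of $M$ equals $\dim P$, then $e(M,N,0)=\eu(\sigma)$.
\end{proposition}

\begin{proof}
By (E1) we may work on $\widehat P$. Pull back the tautological sequence of $\PP^{n-1}$ and tensor it with $L$:
\[
0\to \cO(-1)\otimes L\to L^{\oplus n}\to Q\otimes L\to 0 .
\]
By the construction of $\widehat P$, the section $\sigma$ lies in the line bundle on the left, and its divisor there is $D$. The sequence splits topologically, so (E3) gives $\eu(\sigma)=\int_Dc_{n-1}(Q\otimes L)$. Since $c(Q)=(1-c_M)^{-1}$,
\[
c_{n-1}(Q\otimes L)=\sum_{i+j=n-1}c_i(Q)\,c_N^j=\sum_{i+j=n-1}c_M^i\,c_N^j .\qedhere
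\]
\end{proof}

\section{Chern obstructions of collections of 1-forms}

Let $(X,0)\subset(\CC^n,0)$ be reduced of pure dimension $d\ge1$, and let $S$ be the union of its singular locus and $\{0\}$. Let $\nu\colon\widetilde X\to X$ be the Nash modification. Its points are the pairs $(x,T)$, where $T$ is a limit at $x$ of tangent spaces to $X_{reg}$. Representatives are always taken sufficiently small, and \emph{generic} means outside a proper closed analytic subset.

A \emph{block of weight $k$}, where $1\le k\le d$, is a list of $d-k+1$ holomorphic 1-forms on $(\CC^n,0)$. A \emph{collection} $\eta$ is a list of blocks, and its weight is the sum of their weights. Let $Z(\eta)\subset\widetilde X$ be the set of pairs $(x,T)$ such that every block of $\eta$, evaluated at $x$, is linearly dependent on $T$.

These sets are defined by maximal minors, and we need two classical facts about such sets \cite[\S2]{BV}.
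\begin{enumerate}
\item[(D1)] On a space of pure dimension, each component of the locus defined by the maximal minors of a $(d-k+1)\times d$ matrix has codimension at most $k$.
\item[(D2)] On a manifold, the maximal minors of matrices of sizes $(d-k_i+1)\times d$ together define a Cohen--Macaulay space wherever its codimension is $\sum k_i$. This space is reduced if the entries are independent coordinates.
\end{enumerate}

Now let $\omega=(\omega^{(1)},\dots,\omega^{(s)})$ have blocks of weights $k_i$, with $\sum k_i=d$. The points of $\nu(Z(\omega))$ are its \emph{special points}. Let $\DD_X$ be the set of pairs $(x,l)$, where $l$ is a collection of constant forms with the same weights and $x$ is special for $l$. It is the image of a bundle over $\widetilde X$ under a proper map, so it is analytic and is the closure of its part over $X_{reg}$. Let $\Gamma_\omega$ be the graph of $\omega$ over $\CC^n$. At an isolated special point the local Chern obstruction is the intersection number
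\[
\Ch_{X,x}(\omega)=(\Gamma_\omega\cdot\DD_X)_{(x,\omega(x))},
\]
see \cite[\S2]{EG}. We use only the following properties of this number.
\begin{enumerate}
\item[(C1)] It is positive at an isolated special point, and zero at a point which is not special.
\item[(C2)] Its sum over a ball is constant in a family of collections with no special points on the boundary.
\item[(C3)] If $x\in X_{reg}$, it is the colength in $\cO_{X,x}$ of the ideal generated by the maximal minors of the matrices $\omega^{(i)}|_{TX}$.
\end{enumerate}
Here (C2) is conservation of number. Property (C3) holds because, by (D2), $\DD_X$ is Cohen--Macaulay and defined by the minors over $X_{reg}$, so the intersection number is a length \cite[Proposition 7.1]{F}.

\section{Counting Special Points}

\subsection*{Setup}
Assume that $\omega$ has no special point on a punctured neighborhood of $0$. Write $\omega=(\omega',\theta)$, where $\theta=\omega^{(s)}$, and put $k=k_s$ and $m=d-k+1$. Let $\cL\cong\CC^{mn}$ be the space of constant blocks of weight $k$, and for $A\in\cL$ put $\omega_A=(\omega',\theta+A)$.

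We work in a small ball $B_\varepsilon$, and choose a ball $U\subset\cL$ about $0$ such that no $\omega_A$ with $A\in U$ has a special point in $\varepsilon/2\le|x|\le\varepsilon$. The special points of $\omega_A$ then form a compact analytic subset of $B_\varepsilon$, so there are finitely many.

Let $I'$ be the ideal on $X_{reg}$ generated by the maximal minors of the blocks of $\omega'|_{TX}$, and let $\cC$ be the closure in $X$ of its zero set. (If $s=1$, then $\cC=X$.) Each component $C$ of $\cC$ is weighted by the generic length $\mu_C$ of $\cO_X/I'$ along it. By (D1), $\dim C\ge k$.

Let $F=(F_1,\dots,F_p)$ generate the ideal of $X$. The modules $M=JM(X,\theta)$ and $N=JM(X)\oplus\cO_X^m$ are generated by the columns of
\[
\begin{pmatrix}DF\\ \theta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}DF&0\\0&I_m\end{pmatrix}
\]
respectively. Their restrictions to $C$ are their images in $\cO_C^{p+m}$.

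\begin{proposition}\label{count}
The multiplicity $e(M|_\cC,N|_\cC,0)$ is defined, and for generic $A\in U$
\[
e(M|_\cC,N|_\cC,0)=\sum_{x\in X\setminus S}\Ch_{X,x}(\omega_A).
\]
Further, no point of $Z(\omega_A)$ over $S$ is in the closure of $Z(\omega')\setminus\nu^{-1}(S)$.
\end{proposition}

\begin{proof}
Fix a component $C$. Let $C^\circ$ be the set of points of $C\setminus S$ at which the reduced space $\cC$ is smooth, and let $\widetilde C\subset Z(\omega')$ be the closure of $\nu^{-1}(C^\circ)$. At a smooth point of $X$ the rows of $DF$ span the covectors which vanish on $T_xX$. Taking closures, we see that $\Projan\mathcal R(N|_C)$ is
\[
P=\{(x,[\xi:a])\in C\times\PP(\CC^{n*}\oplus\CC^m)\ :\ \xi|_T=0\text{ for some }(x,T)\in\widetilde C\}.
\]
Its dimension is $\dim C+(n-d)+m-1=n+\dim C-k$, and it is smooth over $C^\circ$. The $n$ generators of $JM(X,\theta+A)$ give the section
\[
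\sigma_A=\xi+\sum_{j=1}^m a_j\bigl(\theta_j(x)+A_j\bigr)
\]
of $L^{\oplus n}$. At a zero we have $a\neq0$. Therefore
\begin{equation}\label{zeros}
\sigma_A\text{ has a zero over }x\iff \widetilde C\cap Z(\omega_A)\text{ has a point over }x .
\end{equation}
In particular the zeros of $\sigma_0$ lie over $0$, so $e_C=e(M|_C,N|_C,0)$ is defined, and the zeros of all the $\sigma_A$ stay in one compact set.

We claim that for generic $A$ the section $\sigma_A$ has exactly $e_C$ zeros, all simple and lying over $C^\circ$. Let $Y=\{(q,A)\in P\times U:\sigma_A(q)=0\}$. When $a\ne0$ the linear map $A\mapsto\sum a_jA_j$ is onto, so $Y$ is open in an affine bundle of rank $mn-n$ over $P\cap\{a\neq0\}$. Hence its part $Y^\circ$ over $C^\circ$ is smooth and dense.

If $\dim C>k$, then by (D1) a special point of $\omega_A$ on $C^\circ$ could not be isolated. So $Y^\circ$ is empty, $Y$ is empty, and $e_C=0$, as claimed.

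If $\dim C=k$, then $\dim P=n$ and $\dim(Y\setminus Y^\circ)<mn=\dim U$. The projection $Y\to U$ is proper. The union of $Y\setminus Y^\circ$ with the critical locus of this projection on $Y^\circ$ is analytic, so its image is analytic, and has measure zero by Sard's theorem. For $A$ outside this image, the zeros of $\sigma_A$ are simple and lie over $C^\circ$. By (E2), (E1) and Proposition \ref{euler}, their number is
\[
\eu(\sigma_A)=\eu(\sigma_0)=e_C .
\]
This proves the claim.

The sets $\widetilde C$ cover the closure of $Z(\omega')\setminus\nu^{-1}(S)$. So the claim and \eqref{zeros} give the last assertion of the proposition, and show that each special point $x\notin S$ of $\omega_A$ lies on exactly one $C^\circ$, with $\dim C=k$. It remains to see that such a point carries just one zero of $\sigma_A$, and that $\Ch_{X,x}(\omega_A)=\mu_C$.

Over $C^\circ$, the equation $\sigma_A=0$ determines $\xi$ from $a$, and requires $a$ to be a linear relation among the rows of the $m\times d$ matrix $(\theta+A)|_{TX}$. The zeros over $x$ thus form a projective space. As they are isolated, there is only one, and the matrix has rank $m-1$ at $x$. Holomorphic row and column operations near $x$ in $X$ reduce it to
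\[
\begin{pmatrix}I_{m-1}&0\\0&u\end{pmatrix},\qquad u=(u_1,\dots,u_k).
\]
The zero scheme of $\sigma_A$ is then locally isomorphic to $\{u=0\}\subset C$. The zero is simple, so $u$ is a coordinate system on $C$ at $x$. By (D2) the ring $\cO_{X,x}/I'$ is Cohen--Macaulay, hence free over $\CC\{u\}$, and its rank is $\mu_C$. Now (C3) gives
\[
\Ch_{X,x}(\omega_A)=\dim_\CC\cO_{X,x}/(I'+(u))=\mu_C .\qedhere
\]
\end{proof}

\section{The Formula for Chern Numbers}

To say where the remaining special points lie, we need two terms. The second is the dimension condition of \cite[Definition 4.5]{GG}.

\begin{definition}
Let $\eta$ be a collection of weight $\kappa\le d$. A \emph{hidden component} of $\eta$ is an irreducible component of $Z(\eta)$ contained in $\nu^{-1}(S)$ but not in $\nu^{-1}(0)$. The collection is \emph{proper} if $\dim\bigl(Z(\eta)\cap\nu^{-1}(S)\bigr)<d-\kappa$.
\end{definition}

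The empty collection is proper. By (D1) a proper collection has no hidden component. If $X$ has an isolated singularity, then no collection has one.

\begin{theorem}\label{main}
Let $(X^d,0)\subset(\CC^n,0)$ be reduced and equidimensional, and let $\omega=(\omega^{(1)},\dots,\omega^{(s)})$ be a collection of weight $d$ with at most an isolated special point at $0$. Let $\widetilde\omega$ be obtained by adding a small generic constant block to $\omega^{(s)}$. Then
\[
\Ch_{X,0}(\omega)=e\bigl(JM(X,\omega^{(s)})|_\cC,\ JM(X)|_\cC\oplus\cO_\cC^{d-k_s+1},0\bigr)+(\Gamma_{\widetilde\omega}\cdot\DD_X)_S,
\]
where $(\Gamma_{\widetilde\omega}\cdot\DD_X)_S=\sum_{x\in S}\Ch_{X,x}(\widetilde\omega)$. If $(\omega^{(1)},\dots,\omega^{(s-1)})$ has no hidden component, then only the origin contributes to this sum.
\end{theorem}

\begin{proof}
By (C2), $\Ch_{X,0}(\omega)=\sum_{x\in X}\Ch_{X,x}(\widetilde\omega)$, and Proposition \ref{count} evaluates the part of the sum outside $S$. By the last assertion of that proposition, a point of $Z(\widetilde\omega)$ over $S\setminus\{0\}$ can lie only on a hidden component of $\omega'$.
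\end{proof}

To iterate the theorem we replace the perturbed block by a constant one. The linear homotopy in the next proof comes from \cite[Proposition 5.6]{GG}.

\begin{lemma}\label{constant}
In the setup of section four there is a proper analytic subset $\Sigma\subset\cL$ with the following property. For every block $\tau$ of weight $k$ with $\tau(0)\notin\Sigma$, the origin is at most an isolated special point of $(\omega',\tau)$, and $\Ch_{X,0}(\omega',\tau)$ is the same for all such $\tau$.
\end{lemma}

\begin{proof}
Let $W\subset X\times\cL$ be the closure of the set of pairs $(x,l)$ such that $x\neq0$ and $x$ is special for $(\omega',l)$. It is analytic. Put $\Sigma=\{l:(0,l)\in W\}$. Since $\{0\}\times\Sigma$ is nowhere dense in $W$, the equality $\Sigma=\cL$ would force $W$ to have dimension greater than $mn$ at $(0,\theta(0))$. The $mn$ equations $l=\theta(x)$ would then leave a curve of special points of $\omega$. So $\Sigma\neq\cL$.

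As $W$ is closed, along any path of blocks $\tau_t$ with $\tau_t(0)\notin\Sigma$ some fixed punctured ball contains no special point of any $(\omega',\tau_t)$. By (C2), $\Ch_{X,0}(\omega',\tau_t)$ is constant. A segment joins $\tau$ to the constant block $\tau(0)$, and $\cL\setminus\Sigma$ is path connected.
\end{proof}

\begin{lemma}\label{generic}
Let $\ell$ be a generic constant block of weight $k$. If $\eta$ is proper, so is $(\eta,\ell)$. If $\eta$ has no hidden component, neither has $(\eta,\ell)$.
\end{lemma}

\begin{proof}
The constant blocks which are dependent on a given $d$-plane have codimension $k$. Counting the dimension of the set of pairs $(v,\ell)$ with $v\in V\cap Z(\ell)$, for a given analytic set $V\subset\widetilde X$, we get $\dim(V\cap Z(\ell))\le\dim V-k$ near $\nu^{-1}(0)$ for generic $\ell$. For the first assertion take $V=Z(\eta)\cap\nu^{-1}(S)$. For the second take $V=V'\cap\nu^{-1}(S)$, where $V'$ is any component of $Z(\eta)$ not lying over $S$. Then $\dim(V\cap Z(\ell))<\dim V'-k$, so by (D1) no component of $V'\cap Z(\ell)$ lies over $S$.
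\end{proof}

Choose generic constant blocks $\ell^{(s)},\ell^{(s-1)},\dots$, in this order, with $\ell^{(i)}$ of weight $k_i$. Put
\[
\eta_i=(\omega^{(1)},\dots,\omega^{(i)},\ell^{(i+2)},\dots,\ell^{(s)}),
\]
and form $\cC_i$ from $\eta_i$ as $\cC$ was formed from $\omega'$.

\begin{corollary}\label{sum}
In the setting of Theorem \ref{main}, suppose that the first $r\ge0$ blocks form a proper collection. Then
\[
\Ch_{X,0}(\omega)=\sum_{i=r}^{s-1}e\bigl(JM(X,\omega^{(i+1)})|_{\cC_i},\ JM(X)|_{\cC_i}\oplus\cO_{\cC_i}^{d-k_{i+1}+1},0\bigr)+\sum_{i=r}^{s-1}\delta_i,
\]
where $\delta_i=\sum_{x\in S\setminus\{0\}}\Ch_{X,x}(\eta_i,\omega^{(i+1)}+A)\ge0$, with $A$ small and generic.

If $\eta_i$ has no hidden component, then $\delta_i=0$. In particular all the $\delta_i$ vanish if none of the collections $(\omega^{(1)},\dots,\omega^{(i)})$, $r<i<s$, has a hidden component.
\end{corollary}

\begin{proof}
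Put $\omega_{[i]}=(\omega^{(1)},\dots,\omega^{(i)},\ell^{(i+1)},\dots,\ell^{(s)})$, so that $\omega_{[s]}=\omega$. Up to the order of the blocks, $\omega_{[i+1]}=(\eta_i,\omega^{(i+1)})$ and $\omega_{[i]}=(\eta_i,\ell^{(i+1)})$. By Lemma \ref{constant} and descending induction, each $\omega_{[i]}$ has at most an isolated special point at $0$, and $\Ch_{X,0}(\eta_i,\omega^{(i+1)}+A)=\Ch_{X,0}(\omega_{[i]})$ for generic $A$. Writing $e_i$ for the $i$th multiplicity in the statement, Theorem \ref{main} gives
\[
\Ch_{X,0}(\omega_{[i+1]})=e_i+\delta_i+\Ch_{X,0}(\omega_{[i]}).
\]
By Lemma \ref{generic}, $\omega_{[r]}$ is proper of weight $d$, so $0$ is not special for it. Adding the equations gives the formula. The vanishing statements follow from the last sentence of Theorem \ref{main} and Lemma \ref{generic}.
\end{proof}

\begin{remark}
Theorem 5.13 and Corollary 5.14 of \cite{GG} are the formulas of Theorem \ref{main} and Corollary \ref{sum} with the contributions of $S\setminus\{0\}$ omitted. The perturbation used there is $tA$, with $A$ generic and $t\ne0$ small, which is generic in our sense. The transversality assumed in \cite[Proposition 4.10]{GG} makes all the weights $\mu_C$ equal to $1$.

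The hypothesis of \cite{GG} is that the generic points of $\nu(Z(\omega'))$ lie in $X_{reg}$, so that this set is $\cC$. If this is required of the image of every component of $Z(\omega')$ not lying over $0$, it says exactly that there is no hidden component. With this reading, at each application of the theorem, we recover both formulas as printed. If it is required only of the components of $\nu(Z(\omega'))$, it still excludes hidden components when that set is a curve. In every case, by (C1), the printed formulas hold if and only if no special point escapes into $S\setminus\{0\}$. The example below shows that the weaker reading allows such an escape.
\end{remark}

\begin{example}
Let $X=\{x^2+y^2+z^2=0\}\subset\CC^4$, with coordinates $(x,y,z,w)$, so that $S$ is the $w$-axis. Take blocks of weights $1$ and $2$:
\[
\omega^{(1)}=(y\,dx,\ dy,\ dw),\qquad \omega^{(2)}=(dy,\ x\,dz+w\,dw).
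\]
Then $\nu(Z(\omega^{(1)}))=\cC=X\cap\{yz=0\}$ consists of four planes, each of weight $1$ and generically in $X_{reg}$. On each plane $(x,w)$ are coordinates, and $DF$ is $x$ times a constant row. Dividing that row by $x$ identifies $N$ with $\cO^3$ and $M$ with $\cO^2\oplus(x,w)$. So there is no special point off $S$, and $e(M|_\cC,N|_\cC,0)=4$.

The tangent hyperplanes of $X$, and their limits at any point of $S$, are the kernels of the nonzero \emph{isotropic} forms $\alpha\,dx+\beta\,dy+\gamma\,dz$, those with $\alpha^2+\beta^2+\gamma^2=0$. No such form is a combination of $dy$ and $dw$, so the origin is the only special point.

Now add $(\lambda_1+\epsilon_1dw,\ \lambda_2+\epsilon_2dw)$ to $\omega^{(2)}$, where the $\epsilon_j$ are small and the $\lambda_j$ are small constant forms in $dx,dy,dz$. The first block is dependent everywhere over $S$. So $(0,0,0,w)$ is special exactly when, for some $a$,
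\[
a(dy+\lambda_1)+\lambda_2\ \text{ is isotropic}\qquad\text{and}\qquad w=-\epsilon_2-a\epsilon_1 .
\]
The first condition is a quadratic equation with two small roots. A generic perturbation therefore has two special points on $S$, neither at the origin, and Theorem \ref{main} gives $\Ch_{X,0}(\omega)\ge6$. Taking the residual term at the origin alone would give $4$. Omitting the $\delta_i$ from Corollary \ref{sum} would also give $4$: here $r=0$, and $\cC_0$ is empty because a generic pencil of constant forms contains no nonzero isotropic form.
\end{example}

\end{document}
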